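# Rearranged dependence measures: arbitrary distributions and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strothmann, Dette and Siburg showed that monotone rearrangement turns measures such as Spearman's $\rho$ and Kendall's $\tau$ into measures that characterize independence and functional dependence of continuous random variables. We remove the continuity assumption without any further condition on the underlying measure, and we determine how accurately the rearranged measures can be estimated. For a $d$-dimensional predictor and conditional distribution functions of Hölder smoothness $\beta$, the minimax risk for the classical examples is of exact order $n^{-\beta/(2\beta+d)}(\log n)^{-(\beta+d)/(2\beta+d)}$, for all $\beta>0$ and $d\ge1$. A single rank-based estimator attains this rate without knowing the smoothness, and it is strongly consistent for every distribution.

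*Keywords:* measure of dependence; copula; decreasing rearrangement; minimax rate; non-smooth functional.

## 1. Introduction

A measure $\mu$ of the dependence of a response $Y$ on a predictor $X$ is easiest to interpret if both ends of its scale have an exact meaning:

- (1.1) $0\le\mu(X,Y)\le1$;
- (1.2) $\mu(X,Y)=0$ exactly when $X$ and $Y$ are independent;
- (1.3) $\mu(X,Y)=1$ exactly when $Y$ is almost surely a measurable function of $X$.

Examples are the measure $\zeta_1$ of Trutschnig (2011) and the measure $\xi$ of Dette, Siburg and Stoimenov (2013) and Chatterjee (2021). A general construction is due to Strothmann, Dette and Siburg (2024), cited below as SDS. They rearrange a copula $C$ into a stochastically increasing copula $C^\uparrow$. Their main theorem states that $R_\mu=\mu(C^\uparrow)$ has properties (1.1)–(1.3) for all continuous distributions as soon as $\mu$ has them for stochastically increasing ones. They also prove consistency of a checkerboard estimator and ask for rates of convergence.

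Both parts have since been developed. Ansari and Fuchs (2025) identify the dependence order behind these measures and extend the rearrangement to general random vectors. Ansari and Wiesel (2026) prove the rate $n^{-1/3}$ for plug-in estimators when $X$ is real and the conditional laws are Lipschitz in the Wasserstein distance. Siburg (2026) obtains the same rate for spectral measures, and Dette, Kroll and Volgushev (2026) derive limit distributions in the flat case. We know of no faster rate under such smoothness conditions, and of no lower bound valid for all estimators. This leads to the following question.

*Does the rearrangement principle hold for all distributions, and what is the best accuracy with which the resulting measures can be estimated?*

Theorem 2.3 extends the main theorem of SDS, under the same hypothesis on $\mu$, to every predictor and every non-constant real response. Theorems 3.1 and 3.2 show that the minimax risk over Hölder classes, for the rearranged Spearman, Kendall, Gini and Schweizer–Wolff measures and for $\zeta_1$, is of exact order
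$$
r_n=\frac1{\log n}\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+d)}. \tag{1.4}
$$
For $\beta=d=1$ this is $n^{-1/3}(\log n)^{-2/3}$. Under the weaker Wasserstein condition of Ansari and Wiesel, Theorem 3.3 improves $n^{-1/3}$ to $(n\log n)^{-1/3}$.

Our approach builds on the work of Lepski, Nemirovski and Spokoiny (1999) on the $L_1$-norm of a signal in white noise. From them we take Fourier approximation of $|x|$ with a Gaussian correction, and lower bounds from priors with matching moments; see also Cai and Low (2011). Their upper bound on Hölder balls is $(n\log n)^{-\beta/(2\beta+1)}$, and their lower bound is smaller by a logarithmic factor. Han, Jiao and Mukherjee (2020) showed that this upper rate is sharp on Besov balls with finite integrability index. The rate (1.4) is strictly faster. The additional ingredient is a Richardson-type extrapolation across scales, which removes the smoothing bias at little cost in variance.

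Section 2 constructs the measures, Section 3 treats estimation, and Section 4 lists what remains open. The proofs are in the appendices.

## 2. Properties (1.1)–(1.3) for arbitrary distributions

Let $\mathcal C^\uparrow$ be the set of stochastically increasing copulas, that is, bivariate copulas that are concave in the first argument. Write $\Pi(u,v)=uv$, $C^+(u,v)=\min\{u,v\}$ and $C^-(u,v)=(u+v-1)_+$. Throughout, $\mu:\mathcal C^\uparrow\to[0,1]$ satisfies the hypothesis of SDS:
$$
\mu(D)=0\iff D=\Pi,\qquad \mu(D)=1\iff D=C^+. \tag{2.1}
$$
Monotonicity of $\mu$ always refers to the pointwise order.

### 2.1. The rearranged copula and its profile

Let $Z$ be a random element and $V$ uniform on $[0,1]$. Put $G_v=\mathbb P(V\le v\mid Z)$, let $G_v^*(s)=\inf\{x\ge0:\mathbb P(G_v>x)\le s\}$, and define
$$
C^\uparrow_{Z,V}(u,v)=\int_0^uG_v^*(s)\,ds .
$$
The integrand takes values in $[0,1]$, decreases in $s$, increases in $v$ and has total integral $v$. Hence $C^\uparrow_{Z,V}\in\mathcal C^\uparrow$. This is the rearrangement of SDS.

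The *profile* of $D\in\mathcal C^\uparrow$ is
$$
A_D(t,v)=\int_0^1|\partial_1D(u,v)-t|\,du,\qquad t,v\in[0,1].
$$
It is 1-Lipschitz in each argument, and for $D=C^\uparrow_{Z,V}$ it equals $\mathbb E|G_v-t|$. The next lemma is a form of the known duality between Lorenz curves and stop-loss transforms; see Ogryczak and Ruszczyński (2002) and, for copulas, Siburg (2026).

**Lemma 2.1.** *For $D,D'\in\mathcal C^\uparrow$ we have $D\le D'$ if and only if $A_D\le A_{D'}$. Moreover, for every $v$,*
$$
\max_t|A_D(t,v)-A_{D'}(t,v)|=2\max_u|D(u,v)-D'(u,v)| .
$$

### 2.2. Responses with atoms

Let $Y$ have distribution function $F$, and let $W$ be uniform and independent of all other variables. The distributional transform
$$
V=(1-W)F(Y-)+WF(Y)
$$
is uniform and satisfies $Y=F^{-1}(V)$ almost surely (Rüschendorf, 2009). If $F$ has jumps, hiding $W$ from the predictor destroys (1.3), and revealing it destroys (1.2). We therefore combine the two.

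**Definition 2.2.** Put $C^\uparrow=C^\uparrow_{X,V}$ and $C^\Uparrow=C^\uparrow_{(X,W),V}$, and define
$$
R_\mu(X,Y)=\frac{\mu(C^\uparrow)}{\Delta_\mu},\qquad \Delta_\mu=\mu(C^\uparrow)+1-\mu(C^\Uparrow). \tag{2.2}
$$

**Theorem 2.3.** *Let $X$ and $Z$ be arbitrary random elements, and let $Y$ be a real random variable that is not almost surely constant.*

*(a) We have $\Delta_\mu>0$, and $R_\mu$ satisfies (1.1)–(1.3).*

*(b) If $F$ is continuous, then $\Delta_\mu=1$, so $R_\mu=\mu(C^\uparrow)$ is the measure of SDS.*

*(c) If $\mu$ is increasing, then $R_\mu(X,Y)\le R_\mu((X,Z),Y)$, with equality if $Y$ and $Z$ are conditionally independent given $X$. If $\mu$ is strictly increasing, equality holds only in that case.*

The second copula is determined by the first and by $F$. For a function $\phi$ on $[0,1]$, let $I_F\phi$ be obtained by interpolating $\phi$ linearly across every interval $(F(y-),F(y))$. We apply $I_F$ to profiles in the variable $v$.

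**Proposition 2.4.** *For $D\in\mathcal C^\uparrow$ and any distribution function $F$, the function $I_FA_D$ is the profile of a copula $D^F\in\mathcal C^\uparrow$. We have $C^\Uparrow=(C^\uparrow)^F$ and*
$$
\|D_1^{F_1}-D_2^{F_2}\|_\infty\le\|D_1-D_2\|_\infty+\|F_1-F_2\|_\infty .
$$

### 2.3. Examples

Let $E_\vartheta(u,v)=uv+\vartheta u(1-u)v(1-v)$ be the Farlie–Gumbel–Morgenstern copula. Section 3 uses two conditions:

- **(L)** $|\mu(D)-\mu(D')|\le L_\mu\|D-D'\|_\infty$ on $\mathcal C^\uparrow$;
- **(S)** $\mu$ is increasing, and $\mu(E_\vartheta)\ge c_\mu\vartheta$ for some $c_\mu>0$ and all $\vartheta\in[0,1]$.

**Example 2.5 (Classical measures).** In terms of the symmetric functional $Q(D,D')=4\int D\,dD'-1$,
$$
\rho(D)=3Q(D,\Pi),\qquad \tau(D)=Q(D,D),\qquad \gamma(D)=Q(D,C^+)+Q(D,C^-).
$$
In each case $\mu(D)-\mu(D')$ is the integral of $D-D'$ against a positive measure whose second marginal is at most 12 times Lebesgue measure. So these measures are increasing, and they are Lipschitz even for the smaller distance
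$$
\|D-D'\|_*=\int_0^1\max_u|D(u,v)-D'(u,v)|\,dv .
$$
By Lemma 2.1 the same holds for $\zeta_1(D)=3\int_0^1 A_D(v,v)\,dv$. The values of $\rho,\tau,\gamma,\zeta_1$ at $E_\vartheta$ are $\vartheta/3$, $2\vartheta/9$, $4\vartheta/15$ and $\vartheta/4$, so (L) and (S) hold. Since $D\ge\Pi$ on $\mathcal C^\uparrow$, both conditions also hold for the Schweizer–Wolff measures $\|D-\Pi\|_p/\|C^+-\Pi\|_p$, $1\le p<\infty$. For (2.1), see SDS and Trutschnig (2011).

## 3. Optimal estimation

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, with $n\ge3$. Let $(U_i,V_i)$ be their coordinatewise distributional transforms, formed with independent auxiliary variables. These are not observed, but their ranks are the ranks of the data with ties broken at random. From now on $G_v(u)=\mathbb P(V\le v\mid U=u)$. Then $G_v(U)=\mathbb P(V\le v\mid X)$, so the profile of $C^\uparrow$ is
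$$
A(t,v)=\mathbb E|G_v(U)-t| .
$$

For $\beta,L>0$ put $\underline\beta=\lceil\beta\rceil-1$. The class $\mathcal H(\beta,L)$ consists of the distributions for which every $G_v$ has a version on $[0,1]^d$ such that

- the partial derivatives of orders $1,\dots,\underline\beta$ are bounded by $L$;
- those of order $\underline\beta$ (the function itself if $\underline\beta=0$) are $(\beta-\underline\beta)$-Hölder with constant $L$ in the maximum norm.

Nothing is assumed about the copula of $U$. In particular, it may be singular.

### 3.1. Rates of convergence

Section 3.2 constructs an estimator $\hat C\in\mathcal C^\uparrow$ from the ranks alone. It does not depend on $\beta$, $L$ or $\mu$. Let $F_n$ be the empirical distribution function of the $Y_i$. Define $\hat R_\mu$ by substituting $\hat C$ and $\hat C^{F_n}$ for $C^\uparrow$ and $C^\Uparrow$ in (2.2), with $0/0=0$.

**Theorem 3.1.** *Let $Y$ be non-constant.*

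*(a) For every distribution, $\|\hat C-C^\uparrow\|_\infty\to0$ almost surely. If $\mu$ is continuous, then $\hat R_\mu\to R_\mu$ almost surely.*

*(b) For all $\beta,L>0$ there is $c=c(\beta,L,d)$ such that, for every distribution in $\mathcal H(\beta,L)$ and every $\mu$ satisfying (L),*
$$
\mathbb E\|\hat C-C^\uparrow\|_\infty\le c\,r_n,\qquad \mathbb E|\hat R_\mu-R_\mu|\le c\,L_\mu\,r_n/\Delta_\mu .
$$

**Theorem 3.2.** *Let $\mu$ satisfy (L) and (S), and let $\beta,L>0$. Then*
$$
\liminf_{n\to\infty}\ r_n^{-1}\inf_{T_n}\ \sup\ \mathbb E|T_n-R_\mu|>0,
$$
*where the infimum is over all estimators and the supremum is over the distributions in $\mathcal H(\beta,L)$ with continuous marginals.*

Since $\Delta_\mu=1$ for continuous marginals, the two bounds match for every measure in Example 2.5. Taking $\mu=\rho$ shows that $r_n$ is also the minimax rate for $C^\uparrow$ in the uniform norm. Condition (S) excludes $\xi$, for which $\xi(E_\vartheta)=\vartheta^2/15$. That measure admits root-$n$ estimation under regularity conditions; see Dette and Han (2026).

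The next result covers the assumption of Ansari and Wiesel (2026), which is the case $\beta=d=1$.

**Theorem 3.3.** *Let $0<\beta\le1$. There is a rank-based estimator $\tilde C\in\mathcal C^\uparrow$, depending on $\beta$, such that*
$$
\mathbb E\|\tilde C-C^\uparrow\|_*\le c(\beta,L,d)\,(n\log n)^{-\beta/(2\beta+d)}
$$
*whenever a version of the conditional distribution satisfies $\int_0^1|G_v(u)-G_v(u')|\,dv\le L|u-u'|_\infty^\beta$ for all $u,u'$. For continuous $F$ and $\mu\in\{\rho,\tau,\gamma,\zeta_1\}$, the estimator $\mu(\tilde C)$ of $R_\mu$ has the same rate.*

### 3.2. The estimator

Let $\hat U_i$ be the vector of ranks of $U_i$ divided by $n$. Let $\hat B^k\in\{0,1\}^n$ indicate the $k$ smallest of the $V_i$. We estimate $A$ on the grid $\{0,1/n,\dots,1\}^2$, and $\|\cdot\|_n$ denotes the maximum norm on this grid. A *dyadic* number is one of $1,\frac12,\frac14,\dots$.

**Step 1: smoothing.** For dyadic $g$, partition $(0,1]^d$ into half-open cubes of side $g$. A *cell of width $g$* is the set of indices $i$ for which $\hat U_i$ lies in a given cube.

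Consider a cell with $N\ge1$ elements and cube centre $z$. Form the matrix whose rows list the monomials of degrees $1,\dots,m$ in $(\hat U_i-z)/g$. Subtract from each column its mean, and call the result $\Phi$. Let $H_{g,m}$ be the $n\times n$ matrix with one diagonal block
$$
N^{-1}\mathbf 1\mathbf 1^\top+\Phi\,(\Phi^\top\Phi+g^{-1}I)^{-1}\Phi^\top
$$
for each cell. Let $M_g=H_{g,0}$ be the matrix that averages over cells.

**Step 2: scales.** For dyadic $h$ put
$$
\sigma=(nh^d)^{-1/2},\qquad \ell=-\log\max\{h,\sigma\}.
$$
Call $h$ *admissible* if $\ell\ge\sqrt{\log n}$. For such $h$ let
$$
K=\frac{\ell}{100d},\qquad m=\Big\lceil\frac{\log\sigma}{\log h}\Big\rceil,\qquad q=\binom{m+d}{d},\qquad J=\lceil(\log\log n)^2\rceil .
$$
For $0\le j\le J$ put $h_j=2^{-j}h$ and $H_j=H_{h_j,m}$. Let $N_{ij}$ be the size of the cell of width $h_j$ containing $i$, and define $b_i>0$ and $\Lambda_i$ by
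$$
b_i^2=\sum_{j=0}^J\frac{(N_{ij}+nh_j^d)(H_j)_{ii}}{(j+1)^2},\qquad \Lambda_i=\frac{\sqrt K}{\sigma b_i}.
$$

**Step 3: extrapolation.** For $1\le j\le J$ put $k_j=j+\lfloor K/j^3\rfloor$ and $n_j=2^{(d+3)j}k_j$. Define coefficients $a_{jl}$ through the Taylor polynomial of $z^{n_j}$ at 1:
$$
P_j(z)=\sum_{l=0}^{k_j}\binom{n_j}{l}(z-1)^l=\sum_{l=0}^{k_j}a_{jl}z^l .
$$
For $\nu\in\prod_{j=1}^J\{0,\dots,k_j\}$ let $a_\nu=\prod_ja_{j\nu_j}$, and let $w_{i\nu}$ be the $i$th row of the symmetric matrix
$$
H_0+\sum_{j=1}^J\frac{\nu_j}{n_j}(H_j-H_{j-1}). \tag{3.1}
$$
The fine scales enter (3.1) with small weights, so they add little noise. The coefficients $a_\nu$ extrapolate these weights to 1, where (3.1) would equal the nearly unbiased smoother $H_J$. With
$$
\Psi_{\Lambda,s}(x)=\frac2\pi\int_0^\Lambda\frac{1-e^{s\lambda^2/2}\cos\lambda x}{\lambda^2}\,d\lambda,
$$
define, for $B\in\{0,1\}^n$,
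$$
T^h_t(B)=\frac1n\sum_{i=1}^n\sum_\nu a_\nu\,\Psi_{\Lambda_i,\;t(1-t)|w_{i\nu}|_2^2}\big(\langle w_{i\nu},B\rangle-t\big),
$$
and put $\hat A_h(t,k/n)=T_t^h(\hat B^k)$.

**Step 4: selection.** We choose the bandwidth by the method of Lepski (1990). Let $g_0$ be the largest dyadic number not exceeding $n^{-1/(2d)}$, and let $\hat A_0(t,k/n)=n^{-1}\sum_i|(M_{g_0}\hat B^k)_i-t|$. Put
$$
\begin{aligned}
\mathcal S_0&=\Big\{D\in\mathcal C^\uparrow:\|A_D-\hat A_0\|_n\le\inf_{D'\in\mathcal C^\uparrow}\|A_{D'}-\hat A_0\|_n+1/\log n\Big\},\\
\mathcal S_h&=\Big\{D\in\mathcal C^\uparrow:\|A_D-\hat A_h\|_n\le\varrho_h\Big\},\qquad \varrho_h=7\sigma\sqrt{q/K}.
\end{aligned}
$$
Starting from $\mathcal S_0$, intersect with the sets $\mathcal S_h$ in increasing order of admissible $h$. Let $\hat C$ be an element of the last non-empty intersection. The ranks take finitely many values, so any fixed rule of choice is measurable.

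## 4. Conclusions and outlook

The rearrangement principle needs no assumption on the marginal distributions, and the rates for the classical rearranged measures on Hölder classes are now known up to constants.

Three matters are not settled here. On the larger Wasserstein class, Theorems 3.2 and 3.3 determine the power of $n$ but not that of $\log n$; for $\beta=d=1$ the latter lies between $-2/3$ and $-1/3$. We give no limit distribution. Finally, $\hat C$ is designed to establish the rate. Its constants are not tuned, and we make no claim about its performance at practical sample sizes.

## Appendix A: Proofs of the results in Section 2

**Proof of Lemma 2.1.** Let $g=\partial_1D(\cdot,v)$, a decreasing function with integral $v$. Then
$$
D(u,v)-ut=\int_0^u(g-t)\le\int_0^1(g-t)_+=\tfrac12\big(A_D(t,v)+v-t\big).
$$
For each $u$ equality holds at $t=g(u)$. For each $t$ it holds when $u$ is the length of $\{g>t\}$. Hence
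$$
D(u,v)=\min_t\big\{ut+\tfrac12(A_D(t,v)+v-t)\big\},\qquad A_D(t,v)=t-v+2\max_u\{D(u,v)-ut\}.
$$
Both assertions follow. ∎

**Proof of Theorem 2.3.** In the notation of Section 2.1, $C^\uparrow_{Z,V}=\Pi$ means that $G_v=v$ almost surely for all $v$, that is, $V$ is independent of $Z$. Likewise, $C^\uparrow_{Z,V}=C^+$ means that $G_v\in\{0,1\}$ almost surely for all $v$. Since $\mathbb E(1_{\{V\le v\}}-G_v)^2=\mathbb EG_v(1-G_v)$, this holds exactly when $V$ is almost surely a function of $Z$.

(a) Put $a=\mu(C^\uparrow)$ and $b=1-\mu(C^\Uparrow)$, so that $R_\mu=a/(a+b)$. Recall that $Y$ is a function of $V$, and $V$ is a function of $(Y,W)$. By (2.1), $a=0$ exactly when $Y$ is independent of $X$, and $b=0$ exactly when $Y$ is a function of $(X,W)$. In the latter case
$$
\arctan Y=\mathbb E[\arctan Y\mid X,W]=\mathbb E[\arctan Y\mid X],
$$
so $Y$ is a function of $X$. Thus $a=b=0$ would force $Y$ to be constant, and (a) follows.

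(b) Here $V=F(Y)$, so conditioning on $W$ changes nothing and $C^\Uparrow=C^\uparrow$.

(c) Let $a',b'$ correspond to the predictor $(X,Z)$. By the conditional Jensen inequality, adjoining $Z$ increases both profiles. Lemma 2.1 gives $a\le a'$ and $b\ge b'$, which proves the inequality. Under conditional independence, adjoining $Z$ changes none of the conditional probabilities involved, so equality holds.

Conversely, let $\mu$ be strictly increasing and assume equality. If $b=0$, then $Y$ is a function of $X$ and there is nothing to prove. Otherwise $a'b=ab'\le ab$ gives $a'=a$, and hence $C^\uparrow_{(X,Z),V}=C^\uparrow_{X,V}$. So $\mathbb P(V\le v\mid X,Z)$ has the same second moment as its conditional expectation $\mathbb P(V\le v\mid X)$. The two therefore agree almost surely for every $v$, which gives conditional independence. ∎

**Proof of Proposition 2.4.** Every $v\in(0,1)$ has the form $v_F(y,w)=(1-w)F(y-)+wF(y)$ with $w\in[0,1]$. The event $\{Y<y\}\cup\{Y=y,W\le w\}$ is contained in $\{V\le v\}$ and has probability $v$, so the two agree almost surely. Consequently
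$$
\mathbb P(V\le v\mid X,W)=1_{\{W>w\}}\mathbb P(Y<y\mid X)+1_{\{W\le w\}}\mathbb P(Y\le y\mid X).
$$
The conditional probabilities on the right are those of $V\le F(y-)$ and $V\le F(y)$. This gives $A_{C^\Uparrow}=I_FA_{C^\uparrow}$. The same formula, applied to $(U',F^{-1}(V'))$ with $(U',V')\sim D$, produces a copula with profile $I_FA_D$.

The operator $I_F$ is a contraction for the uniform norm and preserves the 1-Lipschitz property. It satisfies
$$
I_F\phi(v_F(y,w))=(1-w)\phi(F(y-))+w\phi(F(y)).
$$
Let $\phi$ be 1-Lipschitz. Replacing $F_1$ by $F_2$ changes both $v_F(y,w)$ and the right-hand side by at most $\|F_1-F_2\|_\infty$. Hence $\|I_{F_1}\phi-I_{F_2}\phi\|_\infty\le2\|F_1-F_2\|_\infty$, and Lemma 2.1 completes the proof. ∎

## Appendix B: Proofs of the results in Section 3

Put $\eta=n^{-1/2}\log n$, $B_i(v)=1_{\{V_i\le v\}}$ and $p_i(v)=G_v(U_i)$. Given $\mathbf U=(U_1,\dots,U_n)$, the $B_i(v)$ are independent Bernoulli variables with means $p_i(v)$. "With high probability" means with probability $1-O(n^{-3})$, uniformly over the distributions considered.

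### B.1. Three lemmas

**Lemma B.1.** *With high probability, $\max_i|\hat U_i-U_i|_\infty\le\eta$, and $|U_i-U_k|_\infty\le4g$ whenever $i,k$ share a cell of width $g\ge(\log n)^2/n$.*

*Proof.* The first claim is the Dvoretzky–Kiefer–Wolfowitz inequality. For the second we may assume $g<1/4$. In a given coordinate, a dyadic interval of length $2g$ contains at most $ng$ sample points with probability at most $e^{-ng/4}$. By a union bound, with high probability this happens for no coordinate, no such interval and no such $g$. Two values more than $4g$ apart enclose such an interval, so their ranks differ by more than $ng$. ∎

**Lemma B.2.** *For $t\in\{0,1/n,\dots,1\}$ let $T_t:\{0,1\}^n\to\mathbb R$ be determined by $\mathbf U$. Suppose that changing the $k$th argument changes $T_t$ by at most $c_k$, where $\sum_kc_k^2\le\Gamma^2/n$ for a deterministic $\Gamma$. Put*
$$
e(v)=\max_t\Big|\mathbb E[T_t(B(v))\mid\mathbf U]-\frac1n\sum_i|p_i(v)-t|\Big| .
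$$
*With high probability there are $v_0,\dots,v_n\in\mathbb V=\{0,n^{-5},2n^{-5},\dots,1\}$ such that, for all $t$ and $k$,*
$$
|v_k-k/n|\le\eta,\qquad |T_t(\hat B^k)-A(t,k/n)|\le e(v_k)+(\Gamma+2)\eta .
$$

*Proof.* By the inequalities of McDiarmid and Hoeffding and a union bound, with high probability the following hold for all $t$ and all $v\in\mathbb V$:
$$
\big|T_t(B(v))-\mathbb E[T_t(B(v))\mid\mathbf U]\big|\le\Gamma\eta,
$$
$$
\Big|\frac1n\sum_i|p_i(v)-t|-A(t,v)\Big|\le\eta,\qquad \Big|\frac1n\sum_iB_i(v)-v\Big|\le\eta .
$$
With probability at least $1-n^{-3}$, no two $V_i$ fall in the same interval of the grid $\mathbb V$. Each $\hat B^k$ then equals $B(v_k)$ for some $v_k\in\mathbb V$. It remains to use that $A$ is 1-Lipschitz in $v$. ∎

**Lemma B.3.** *(i) $\big|\Psi_{\Lambda,0}(x)-|x|\big|\le4/(\pi\Lambda)$.*

*(ii) If $|s|\Lambda^2\le K$, then $|\partial_x\Psi_{\Lambda,s}(x)|\le2e^{K/2}$ and $|\partial_s\Psi_{\Lambda,s}(x)|\le e^{K/2}\min\{\Lambda,1/|x|\}$.*

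*(iii) Let $B$ have independent Bernoulli coordinates with mean vector $p$. If $\Lambda^2|w|_2^2\le4K$, $t\in[0,1]$ and $s=t(1-t)|w|_2^2$, then*
$$
\big|\mathbb E\Psi_{\Lambda,s}(\langle w,B\rangle-t)-\Psi_{\Lambda,0}(\langle w,p\rangle-t)\big|
\le e^{K/2}\Big(2K|w|_\infty+|w|_2^2+\Lambda\sum_kw_k^2\,|p_k-\langle w,p\rangle|\Big).
$$

*Proof.* Part (i) follows from $|x|=\frac2\pi\int_0^\infty(1-\cos\lambda x)\lambda^{-2}d\lambda$.

For (ii), differentiate under the integral and apply the second mean value theorem to the positive monotone factor $e^{s\lambda^2/2}$. Over any subinterval of $[0,\Lambda]$, the integrals of $\lambda^{-1}\sin\lambda x$ and $\cos\lambda x$ are bounded in modulus by $\pi$ and $\min\{\Lambda,2/|x|\}$, respectively.

For (iii), put $x=\langle w,p\rangle-t$ and $s'=\sum_kw_k^2p_k(1-p_k)$. Both $s$ and $s'$ lie in $[0,K/\Lambda^2]$. Comparing characteristic functions factor by factor, with third-order Taylor remainders, gives
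$$
\big|\mathbb Ee^{\mathrm i\lambda\langle w,B-p\rangle}-e^{-s'\lambda^2/2}\big|\le\lambda^3\sum_k|w_k|^3 .
$$
So the expectation in (iii) differs from $\Psi_{\Lambda,s-s'}(x)$ by at most $\pi^{-1}e^{K/2}\Lambda^2|w|_2^2|w|_\infty\le2Ke^{K/2}|w|_\infty$. Finally,
$$
|s-s'|\le\sum_kw_k^2|p_k-t|\le|w|_2^2|x|+\sum_kw_k^2|p_k-\langle w,p\rangle|,
$$
and the bound on $\partial_s\Psi$ yields the other two terms. ∎

### B.2. The upper bound for a fixed bandwidth

**Proposition B.4.** *Fix $\beta,L>0$. There is $c_*=c_*(\beta,L,d)\in(0,1]$ with the following property. Let $h_*$ be the largest dyadic number with $nh_*^{2\beta+d}\le c_*^2\log n$. For large $n$, $h_*$ is admissible and $\varrho_{h_*}=O(r_n)$. Moreover, uniformly over $\mathcal H(\beta,L)$ and admissible $h\le h_*$, we have $\|\hat A_h-A\|_n\le\varrho_h$ with high probability.*

*Proof.* Constants $c$ depend only on $(\beta,L,d)$ and not on $c_*$, and $n$ is taken large after $c_*$ has been fixed. We write $x\lesssim y$ if $x\le e^{o(\ell)}y$ with a deterministic and uniform $o(\ell)$. Since $\ell\ge\sqrt{\log n}$, this notation absorbs powers of $\log n$ and factors $e^{O(J^3)}$.

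*Step 1: the parameters.* The ratio $\log\sigma/\log h$ increases with $h$, and at $h_*$ it tends to $\beta$. Hence $m\le\beta+2$ and $q\le c$. We also have
$$
h^\beta\le c\,c_*\sigma\sqrt K,\qquad h^{m+1}\le\sigma e^{-\ell},\qquad \eta=\sigma h^{d/2}\log n\lesssim\sigma e^{-\ell/2}. \tag{B.1}
$$
Only the first bound needs an argument. If $h^\beta\le\sigma$, it holds because $K\to\infty$. Otherwise $\ell\ge\min\{\beta,1\}\log(1/h)\ge(\log n)/c$, and it follows from $h^{2\beta}/\sigma^2\le c_*^2\log n$.

At $h_*$ we have $\sigma\asymp h_*^\beta/\sqrt{\log n}$ and $\ell\asymp\log n$. Thus $h_*$ is admissible and $\varrho_{h_*}\asymp h_*^\beta/\log n\asymp r_n$.

*Step 2: the weights.* Let $H$ be a block of $H_{g,m}$ of size $N$. The columns of $\Phi$ are orthogonal to $\mathbf 1$, and its entries lie in $[-1,1]$. Therefore
$$
0\preceq H\preceq I,\qquad H\mathbf 1=\mathbf 1,\qquad \operatorname{tr}H\le q,\qquad 1/N\le H_{ii}\le1/N+qg .
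$$
Using $H^2\preceq H$ and $H_{ik}^2\le H_{ii}H_{kk}$, we obtain
$$
\sum_kH_{ik}^2\le H_{ii},\qquad \sum_k|H_{ik}|\le\sqrt{NH_{ii}},\qquad \max_k|H_{ik}|\le H_{ii}+\sqrt{qgH_{ii}}. \tag{B.2}
$$
There are at most $h_j^{-d}$ cells of width $h_j$. The trace bound and the definition of $b_i$ give
$$
b_i\ge1,\qquad \frac1n\sum_ib_i^2\le4q, \tag{B.3}
$$
$$
\sqrt{N_{ij}(H_j)_{ii}}\le(j+1)b_i,\qquad \sqrt{(H_j)_{ii}}\le(j+1)2^{jd/2}\sigma b_i. \tag{B.4}
$$
Each row $w=w_{i\nu}$ sums to 1 and is supported on the cell of width $h$ containing $i$. Since $\nu_j/n_j\le2^{-(d+3)j}$ and $\sum_{j\ge1}2(j+1)8^{-j}<1$, (B.2) and (B.4) yield
$$
|w|_2\le2\sigma b_i,\qquad |w|_1\lesssim b_i,\qquad |w|_\infty\lesssim\sigma^2b_i^2+\sqrt h\,\sigma b_i\lesssim\sigma b_i^2e^{-\ell/2}. \tag{B.5}
$$
In particular $\Lambda_i^2|w|_2^2\le4K$. The extrapolation coefficients satisfy
$$
\sum_l|a_{jl}|\le\sum_{l\le k_j}\binom{n_j}{l}2^l\le(2en_j/k_j)^{k_j}\le e^{6djk_j}.
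$$
As $\sum_jjk_j\le J^3+2K$ and $12dK+K/2\le\ell/8$, it follows that
$$
e^{K/2}\sum_\nu|a_\nu|\lesssim e^{\ell/8}. \tag{B.6}
$$

*Step 3: the smoothing bias.* Work on the event of Lemma B.1, which covers all widths $h_j$ because $nh_J\ge e^{2\ell}2^{-J}$. Fix $v\in\mathbb V$ and write $p=p(v)$. On a cell of width $g=h_j$ we have
$$
p=\alpha\mathbf 1+\Phi\theta+\epsilon,\qquad |\theta|_2\le cg,\qquad |\epsilon|_\infty\le c(g^\beta+g^{m+1}+\eta).
$$
For $\beta\le1$ take $\theta=0$ and use the diameter bound of Lemma B.1. For $\beta>1$ replace $U_k$ by $\hat U_k$ and expand $G_v$ to degree $\min\{m,\underline\beta\}$ at the centre of the cube.

With $\Sigma=\Phi^\top\Phi+g^{-1}I$ we have $(I-H)\Phi\theta=g^{-1}\Phi\Sigma^{-1}\theta$. By the Cauchy–Schwarz inequality for $\Sigma^{-1}\preceq gI$, its $i$th entry has modulus at most $\sqrt{H_{ii}/g}\,|\theta|_2$. By (B.2), $|((I-H)\epsilon)_i|\le2\sqrt{NH_{ii}}\,|\epsilon|_\infty$. Combining these bounds with (B.1) and (B.4),
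$$
\Lambda_i\,|(H_jp-p)_i|\le c\,c_*K(j+1)2^{-j\beta}+e^{-\ell/2+o(\ell)} .
$$
Put $x_j=((H_j-H_{j-1})p)_i$. The sequence $j^3(j+1)2^{-j\beta}$ is bounded, and $K(J+1)2^{-J\beta}\to0$. We can therefore fix $c_*$ so small that, for large $n$,
$$
\Lambda_i|x_j|\le\frac{k_j+1}{2e}\quad(1\le j\le J),\qquad \Lambda_i|(H_Jp-p)_i|\le1. \tag{B.7}
$$

*Step 4: the extrapolation.* Taylor's formula in the closed unit disc gives $|P_j(z)-z^{n_j}|\le(n_j|z-1|)^{k_j+1}/(k_j+1)!$. For $0\le\lambda\le\Lambda_i$, (B.7) and $k_j\ge j$ imply
$$
\big|P_j(e^{\mathrm i\lambda x_j/n_j})-e^{\mathrm i\lambda x_j}\big|\le\Big(\frac{e\lambda|x_j|}{k_j+1}\Big)^{k_j+1}\le(\lambda/\Lambda_i)^2\,2^{-j-1}.
$$
By (3.1),
$$
\sum_\nu a_\nu e^{\mathrm i\lambda\langle w_{i\nu},p\rangle}=e^{\mathrm i\lambda(H_0p)_i}\prod_{j=1}^JP_j(e^{\mathrm i\lambda x_j/n_j}).
$$
This differs from $e^{\mathrm i\lambda(H_Jp)_i}$ by at most $\exp\{\frac12(\lambda/\Lambda_i)^2\}-1\le(\lambda/\Lambda_i)^2$. Multiply by $e^{-\mathrm i\lambda t}$, take real parts and integrate against $2/(\pi\lambda^2)$. Since $\sum_\nu a_\nu=1$, Lemma B.3(i) and (B.7) give
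$$
\Big|\sum_\nu a_\nu\Psi_{\Lambda_i,0}(\langle w_{i\nu},p\rangle-t)-|p_i-t|\Big|\le\frac{2/\pi+4/\pi+1}{\Lambda_i}\le\frac{3\sigma b_i}{\sqrt K}. \tag{B.8}
$$
By (B.3), the average of the right-hand side over $i$ is at most $6\sigma\sqrt{q/K}$.

*Step 5: the noise.* On a cell of width $h$, the oscillation of $p$ is at most $ch^{\min\{\beta,1\}}\lesssim e^{-\ell}$, by Lemma B.1 and (B.1). Hence $|p_k-\langle w,p\rangle|\lesssim b_ie^{-\ell}$ on the support of $w=w_{i\nu}$. By (B.5), the bracket in Lemma B.3(iii) is $\lesssim\sigma b_i^2e^{-\ell/2}$. Together with (B.3), (B.6) and (B.8), this shows that the function $e$ of Lemma B.2, for $T_t=T_t^h$, satisfies
$$
\max_{v\in\mathbb V}e(v)\le6\sigma\sqrt{q/K}+\sigma e^{-3\ell/8+o(\ell)} .
$$
By Lemma B.3(ii) and the symmetry of (3.1), we may take
$$
c_k=\frac{2e^{K/2}}n\sum_\nu|a_\nu|\,|w_{k\nu}|_1\lesssim\frac{e^{\ell/8}b_k}{n}.
$$
Thus $\Gamma\lesssim e^{\ell/8}$, and $(\Gamma+2)\eta\lesssim\sigma e^{-3\ell/8}$ by (B.1). Both remainders are $o(\sigma/\sqrt K)$, so Lemma B.2 proves the claim. ∎

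### B.3. Proof of Theorem 3.1

Apply Lemma B.2 to $\hat A_0$, with $\Gamma=1$ and $M=M_{g_0}$. The Cauchy–Schwarz inequality gives
$$
e(v)\le(ng_0^d)^{-1/2}+\phi_n(v),\qquad \phi_n(v)=n^{-1}|Mp(v)-p(v)|_1 .
$$

(a) By the Borel–Cantelli lemma, the events of Lemmas B.1 and B.2 almost surely hold for all large $n$. The matrix $M$ is an $\ell^1$-contraction. So for any continuous $f$ on $[0,1]^d$ with modulus of continuity $\omega_f$,
$$
\phi_n(v)\le\frac2n\sum_i|G_v-f|(U_i)+\omega_f(4g_0).
$$
Continuous functions are dense in $L^1$ of the law of $U$. The strong law therefore gives $\phi_n(v)\to0$ almost surely for each $v$.

For $v'\le v\le v''$ we have $\phi_n(v)\le\phi_n(v')+\frac2n\sum_i(G_{v''}-G_{v'})(U_i)$, and the last term tends to $2(v''-v')$. Hence the convergence is uniform in $v$, and $\|\hat A_0-A\|_n\to0$ almost surely. Since $\hat C\in\mathcal S_0$,
$$
\|A_{\hat C}-A\|_n\le2\|\hat A_0-A\|_n+1/\log n\to0 .
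$$
The Lipschitz property of profiles and Lemma 2.1 give $\hat C\to C^\uparrow$ uniformly. Proposition 2.4 gives $\hat C^{F_n}\to C^\Uparrow$, and (a) follows because $\Delta_\mu>0$.

(b) On $\mathcal H(\beta,L)$, Lemma B.1 gives $\phi_n\le cg_0^{\min\{\beta,1\}}$ on $\mathbb V$. For large $n$ we therefore have $\|\hat A_0-A\|_n\le1/\log n$, and so $C^\uparrow\in\mathcal S_0$, with high probability.

There are $O(\log n)$ admissible bandwidths. By Proposition B.4, with probability $1-O(n^{-2})$ the copula $C^\uparrow$ also lies in $\mathcal S_h$ for all admissible $h\le h_*$. The selection then does not stop before $h_*$, so $\hat C\in\mathcal S_{h_*}$ and $\|A_{\hat C}-A\|_n\le2\varrho_{h_*}$. Lemma 2.1 yields $\|\hat C-C^\uparrow\|_\infty\le\varrho_{h_*}+2/n$. This proves the first bound, after enlarging the constant to cover small $n$.

Let $a,b$ be as in the proof of Theorem 2.3, and let $\hat a,\hat b$ be their estimates. From $\hat R_\mu\hat b=(1-\hat R_\mu)\hat a$ we get
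$$
\Delta_\mu(\hat R_\mu-R_\mu)=\hat R_\mu(b-\hat b)-(1-\hat R_\mu)(a-\hat a).
$$
By Proposition 2.4, the right-hand side has modulus at most $L_\mu(\|\hat C-C^\uparrow\|_\infty+\|F_n-F\|_\infty)$. Since $\mathbb E\|F_n-F\|_\infty=O(n^{-1/2})$, the second bound follows. ∎

### B.4. Proof of Theorem 3.2

To treat all $\mu$ at once, we need priors with matching moments whose first absolute moments differ by an arbitrarily large factor.

**Lemma B.5.** *For $0<a\le1/4$ and every integer $k\ge1$ there are symmetric laws $\mathsf Q_0,\mathsf Q_1$ on $[-1,1]$ with the same moments up to order $2k$, such that*
$$
\int|\theta|\,d\mathsf Q_0\le5a^2/k,\qquad \mathsf Q_1(|\theta|\ge a/k)\ge1/2 .
$$

*Proof.* Let $T$ be the Chebyshev polynomial of degree $2k$. Its zeros are $\pm y_j$, where
$$
y_j=\sin\frac{(2j-1)\pi}{4k}\ge\frac j{2k}\qquad(1\le j\le k),
$$
and $|T'(y_j)|\ge2k$. Put $y=a/k\le y_j/2$. Lagrange interpolation of $x^{2l-1}$ at these zeros, evaluated at $y$ and multiplied by $y$, gives
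$$
y^{2l}=\sum_{j=1}^k\omega_jy_j^{2l}\quad(1\le l\le k),\qquad \omega_j=\frac{2y^2\,T(y)}{y_jT'(y_j)(y^2-y_j^2)} .
$$
We have $|\omega_j|\le4a^2/(3k^3y_j^3)$. Hence $\sum_j|\omega_j|\le\frac{32}3a^2\sum_jj^{-3}<1$ and $\sum_j|\omega_j|y_j\le9a^2/k$.

Under $\mathsf Q_0$ let $|\theta|$ have mass $\omega_j^+/2$ at $y_j$. Under $\mathsf Q_1$ let it have mass $1/2$ at $y$ and mass $\omega_j^-/2$ at $y_j$. In both cases put the remaining mass at 0 and attach an independent symmetric sign. ∎

Now put
$$
h=\big\lceil(n/\log n)^{1/(2\beta+d)}\big\rceil^{-1},\qquad \delta=c_0h^\beta,\qquad k=\lceil3\log n\rceil,
$$
with $0<c_0\le1$. Fix a smooth function $\psi$ with compact support in $(0,1)^d$ such that $|\psi|\le1$, $\psi$ changes sign under $u_1\mapsto1-u_1$, and $\psi=1$ on a set of volume at least $1/4$. Let $z$ run through the lower corners of the $h^{-d}$ grid cubes of side $h$, and set
$$
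f(u)=\delta\sum_z\theta_z\,\psi\big((u-z)/h\big),\qquad |\theta_z|\le1 .
$$
Let $(X,Y)=(U,V)$ have density $1+f(u)(1-2v)$ on $[0,1]^{d+1}$. Since $\int f=0$, all marginals are uniform, and $G_v=v+v(1-v)f$. For small $c_0=c_0(\beta,L,d)$, all these laws belong to $\mathcal H(\beta,L)$. If $f^*$ is the decreasing rearrangement of $f$, then
$$
C^\uparrow(u,v)=uv+v(1-v)\int_0^uf^* .
$$
Under prior $\iota\in\{0,1\}$, the $\theta_z$ are independent with law $\mathsf Q_\iota$.

*Separation.* Put $\vartheta=a\delta/(12k)$ and $s=c_\mu\vartheta/3$. Under prior 1, with probability tending to one, at least a third of the cubes have $|\theta_z|\ge a/k$. Then $f\ge a\delta/k$ on a set of volume at least $1/12$. The concave function $u\mapsto\int_0^uf^*$ vanishes at 0 and 1 and is at least $\vartheta$ at $1/12$, so it dominates $\vartheta u(1-u)$. Thus $C^\uparrow\ge E_\vartheta$, and (S) gives $R_\mu\ge3s$.

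By (L), $R_\mu\le L_\mu\int|f|$. Under prior 0 the mean of $R_\mu$ is therefore at most $5L_\mu a^2\delta/k$. Fix $a$, depending only on $\mu$, so that this is at most $s/8$. Then $R_\mu\le s$ with probability at least $7/8$.

*Indistinguishability.* The law of $\mathbf U$ is the same under both priors. Given $\mathbf U$, the responses in different cubes are independent. In a cube containing $N$ points, the two conditional densities differ by
$$
\sum_{S}\Big(\int\theta^{|S|}\,d(\mathsf Q_1-\mathsf Q_0)\Big)\prod_{i\in S}\delta\,\psi\big((U_i-z)/h\big)(1-2v_i),
$$
where $S$ runs through the subsets of these points. The summands are orthogonal in $L^2([0,1]^N)$ and vanish for $|S|\le2k$. So the squared $L^2$-distance is at most $\sum_{l>2k}\binom Nl\delta^{2l}$.

We have $\mathbb E\binom Nl\le(nh^d)^l/l!$ and $nh^d\delta^2\le\log n$. The expected squared distance is thus at most
$$
\sum_{l>2k}\frac{(\log n)^l}{l!}\le e^{-4k}n^{e^2}\le n^{-4}.
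$$
Summing over the cubes, the two mixture laws of the sample have total variation distance at most $h^{-d}n^{-2}\to0$.

*Conclusion.* For large $n$ and any $T_n$, the two error probabilities of the test $\{T_n\ge2s\}$ add up to at least $3/4$. By the separation, the probabilities of $\{|T_n-R_\mu|\ge s\}$ under the two priors add up to at least $1/2$. The maximal risk is therefore at least $s/4\asymp h^\beta/\log n\asymp r_n$. ∎

### B.5. Proof of Theorem 3.3

Let $h$ be the largest dyadic number not exceeding $(n\log n)^{-1/(2\beta+d)}$, and define $\sigma,\ell,K$ as in Section 3.2. For large $n$ we have $K\asymp\log n$ and $\sigma/\sqrt K\asymp h^\beta$. Let $M=M_h$, let $N_i$ be the size of the cell containing $i$, and put
$$
T_t(B)=\frac1n\sum_i\Psi_{\sqrt{KN_i},\;t(1-t)/N_i}\big((MB)_i-t\big).
$$
Let $\tilde C$ minimize
$$
\mathcal L(D)=\frac1n\sum_{k=1}^n\max_t|A_D(t,k/n)-T_t(\hat B^k)|
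$$
over the compact set $\mathcal C^\uparrow$, where $t$ runs through $\{0,1/n,\dots,1\}$.

Lemma B.2 applies with $\Gamma=2e^{K/2}$. Since $n^{-1}\sum_iN_i^{-1}\le\sigma^2$, Lemma B.3 bounds $e(v)$ by
$$
\bar e(v)=\frac{2\sigma}{\sqrt K}+(2K+1)e^{K/2}\sigma^2+\frac1n\sum_i\Big(1+e^{K/2}\sqrt{K/N_i}\Big)\big|p_i(v)-(Mp(v))_i\big| .
$$
On the event of Lemma B.1, $\int_0^1|p_i-(Mp)_i|\,dv\le L(4h)^\beta$. As $\sigma\le e^{-\ell}$, it follows that $\int_0^1\bar e=O(h^\beta)$.

Each $p_i$ is a distribution function, so $\bar e$ has total variation $O(\sqrt Ke^{K/2})$. The points $v_1,\dots,v_n$ have star discrepancy at most $\eta+1/n$. Koksma's inequality now gives, with high probability,
$$
\mathcal L(C^\uparrow)\le\int_0^1\bar e+O\big(\sqrt Ke^{K/2}\eta\big)=O(h^\beta),
$$
where we used $\eta\le\sigma e^{-\ell/2}\log n$. By the triangle inequality, the Lipschitz property of profiles and Lemma 2.1,
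$$
\|\tilde C-C^\uparrow\|_*\le\mathcal L(C^\uparrow)+2/n .
$$
This proves the first assertion. The second follows from Example 2.5. ∎

## References

Ansari, J. and Fuchs, S. (2025). An ordering for the strength of functional dependence. arXiv:2511.06498.

Ansari, J. and Wiesel, J. (2026). Dependence measures via adapted optimal transport: stability and rates of convergence. arXiv:2606.07354.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39, 1012–1041.

Chatterjee, S. (2021). A new coefficient of correlation. *J. Amer. Statist. Assoc.* 116, 2009–2022.

Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.

Dette, H., Kroll, M. and Volgushev, S. (2026). Limiting properties of monotone rearrangements of estimators when the truth is flat. arXiv:2608.25811.

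Dette, H., Siburg, K. F. and Stoimenov, P. A. (2013). A copula-based non-parametric measure of regression dependence. *Scand. J. Stat.* 40, 21–41.

Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. *Probab. Theory Related Fields* 177, 1243–1294.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35, 454–466.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 221–253.

Ogryczak, W. and Ruszczyński, A. (2002). Dual stochastic dominance and related mean-risk models. *SIAM J. Optim.* 13, 60–78.

Rüschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *J. Statist. Plann. Inference* 139, 3921–3927.

Siburg, K. F. (2026). Dependence measures as spectral risk measures. arXiv:2611.20028.

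Strothmann, C., Dette, H. and Siburg, K. F. (2024). Rearranged dependence measures. *Bernoulli* 30, 1055–1078. arXiv:2201.03329.

Trutschnig, W. (2011). On a strong metric on the space of copulas and its induced dependence measure. *J. Math. Anal. Appl.* 384, 690–705.
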